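\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KL}{\mathbb{D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\opV}{\mathsf{V}}
\newcommand{\opB}{\mathsf{B}}
\newcommand{\mk}{\leftrightarrow}

\begin{document}
\title{Stationary Optimal Reconstruction Kernels for the Nonanticipative Rate Distortion Function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The infinite-horizon nonanticipative rate distortion function (RDF) is studied for stationary sources on Polish spaces. It is attained by a jointly stationary reconstruction whenever one source symbol carries finite information about the past. Every optimal kernel is a limit of explicit exponential kernels. The first of these is the closed form proposed by Charalambous, Stavrou and Ahmed, which in general is not optimal. For Markov sources of any finite order, optimality is equivalent to a corrected exponential form together with one time-invariant equation. For first-order Markov sources, a single-letter formula and a recursive realization are obtained. As an example, the nonanticipative RDF of binary Markov sources under Hamming distortion is determined, with no restriction on symmetry or on the sign of the correlation.
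\end{abstract}

\section{Introduction}

The nonanticipative RDF, introduced by Gorbunov and Pinsker \cite{GP}, is the least mutual information rate between a source and a reconstruction that meets a fidelity criterion without using future source symbols. It is a lower bound on the rate of zero-delay codes, and its optimal kernel can be read as a filter designed jointly with its sensor.

Charalambous, Stavrou and Ahmed \cite{CSA} studied this problem on abstract spaces. They proved finite-horizon existence among finitely additive kernels, under continuity and uniform convergence hypotheses. Assuming that the optimal kernel is stationary, they then stated \cite[Thm.~IV.4]{CSA} that for single-letter distortion $\rho$ it has the form
\begin{equation}\label{old}
q(dy_t|x^t,y^{t-1})=\frac{e^{s\rho(x_t,y_t)}\,\nu(dy_t|y^{t-1})}{\int e^{s\rho(x_t,y)}\,\nu(dy|y^{t-1})},\qquad s\le 0,
\end{equation}
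where $\nu$ is the conditional law of the reconstruction given its own past. This leaves two questions: whether a stationary optimal kernel exists, and what its form is when the source has memory.

On existence, the finite-horizon result was later proved with weak convergence \cite{SC}. For the infinite horizon, \cite[Thm.~4]{GP} restricts the infimum to stationary pairs, but it assumes that the block and process definitions of the rate agree. Derpich, Guerrero and {\O}stergaard \cite{DGO} point out this gap. For Markov sources of finite order, they prove that the infimum can be restricted to pairs that are stationary after an initial segment.

On the form of the kernel, a cost-to-go term is known to enter the exponent of \eqref{old} on a finite horizon \cite{SCCL}; see also \cite{TSS,HCS}. The same form, with necessary and sufficient conditions, appears for discounted finite models of rational inattention \cite{SSM,MX}. The average-cost theory of \cite{SRM} constrains the unconditional information of one state--action pair, which is a different quantity. Explicit infinite-horizon solutions are known for Gauss--Markov sources \cite{TKPM,STT} and for the binary symmetric Markov source \cite{SKC}. The recent account in \cite{ACK} lists tractable characterizations only for special sources.

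This paper answers both questions for single-letter distortion. The main results are the following.
\begin{description}
\item[(1)] For every stationary source with $I(X_0;X_{-\infty}^{-1})<\infty$, the block and process definitions agree and the infimum is attained by a jointly stationary pair (Theorem~\ref{exist}).
\item[(2)] For the same sources, every optimal kernel is the limit of an explicit recursion that starts at \eqref{old} (Theorem~\ref{limit}). For a class containing all such sources that are Markov of finite order, an exact time-invariant form is necessary and sufficient (Theorem~\ref{main}). No mixing or ergodicity is assumed.
\item[(3)] For first-order Markov sources, the nonanticipative RDF has a single-letter expression and a recursive realization (Theorem~\ref{single}).
\item[(4)] The binary Markov source is solved (Theorem~\ref{binary}). If it is asymmetric and positively correlated, \eqref{old} fails at every nontrivial distortion (Proposition~\ref{counter}).
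\end{description}
That the Gaussian example of \cite{CSA} needs correction in the vector case was already shown in \cite{STT}. Distortion functions with memory, which \cite{CSA} also allows, are not treated here.

Section~\ref{form} sets up the problem. Section~\ref{secex} proves existence, and Section~\ref{secopt} derives the optimality conditions. Section~\ref{secreal} gives the realization and Section~\ref{secexample} the example. Four lemmas are proved in the Appendix.

\section{Formulation of the Stationary Problem on Abstract Spaces}\label{form}

Logarithms are natural, $h$ is the binary entropy, and $\KL$ is relative entropy. All measures are countably additive. We use freely the chain rule, data processing, the convexity and weak lower semicontinuity of $\KL$, and its convergence along increasing $\sigma$-fields \cite{DE,GrayBook}.

The alphabets $\cX$ and $\cY$ are Polish. The source $X=(X_t)_{t\in\mathbb Z}$ is stationary with law $\mu$. We write $X_m^n=(X_m,\dots,X_n)$ and $X^t=(\dots,X_{t-1},X_t)$, so that $X^t$ is an \emph{infinite} past. The past $y^{-1}$ with the symbol $y$ appended is $y^{-1}y$. A Borel version $\mu(dx|x^0)$ of the law of $X_1$ given $X^0$ is fixed. The following assumption is in force throughout.

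\begin{assumption}\label{ass}
\begin{description}
\item[(A1)] $I(X_0;X^{-1})<\infty$.
\item[(A2)] The function $\rho:\cX\times\cY\to[0,\infty]$ is Borel, the set $\{y:\rho(x,y)\le c\}$ is compact for all $x$ and all $c<\infty$, and $\rho_*\triangleq\E\rho(X_0,y_*)<\infty$ for some $y_*\in\cY$.
\end{description}
\end{assumption}

Condition (A1) holds if $H(X_0)<\infty$, and for Gaussian vector sources with nonsingular prediction error covariance. Condition (A2) holds for squared error when $\E\|X_0\|^2<\infty$. It also holds if $\cY$ is compact and $\rho$ is bounded, Borel, and lower semicontinuous in $y$.

\begin{definition}[Nonanticipative RDF]\label{defR}
Let $R_n(D)$ be the infimum of $I(X_1^n;Y_1^n)$ over kernels $\otimes_{t=1}^n q_t(dy_t|y_1^{t-1},x_1^t)$ with $\sum_{t=1}^n\E\rho(X_t,Y_t)\le nD$. Set
\[
R(D)\triangleq\lim_{n\to\infty}\tfrac1nR_n(D)=\inf_n\tfrac1nR_n(D),\qquad D_{\min}\triangleq\inf\{D:R(D)<\infty\}.
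\]
\end{definition}

The limit exists because $R_n$ is subadditive in $n$ and $R_1\le R_n$; the latter follows by mixing the $n$ one-letter marginals. The admissible kernels form a convex set, so $R$ is convex and nonincreasing. Hence it is continuous on $(D_{\min},\infty)$.

We call the kernels of Definition~\ref{defR} \emph{one-sided}. The larger class of kernels $\otimes_{t=1}^n q_t(dy_t|y_1^{t-1},x^t)$, which may also read $x^0$, is denoted by $\cK_n$. For non-Markov sources, the $(X_1^n,Y_1^n)$-marginal of such a kernel need not be one-sided \cite{DGO}. For a one-sided kernel,
\begin{equation}\label{cond}
I(X_1^n;Y_1^n|X^0)\le I(X_1^n;Y_1^n).
\end{equation}

\begin{definition}[Stationary reconstructions]
Let $\cS$ be the set of shift-invariant laws $P$ of $(X,Y)$ such that $X\sim\mu$ and $Y^t\mk X^t\mk X$ is a Markov chain for every $t$. The rate and distortion of $P\in\cS$ are
\[
r(P)\triangleq I(X^0;Y_0|Y^{-1})=I(X;Y_0|Y^{-1}),\qquad d(P)\triangleq\E\rho(X_0,Y_0).
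\]
\end{definition}

\section{Existence of a Stationary Optimal Reconstruction}\label{secex}

The difficulty is that $r$ is conditioned on the reconstruction, so it has no evident semicontinuity. The first lemma bounds it by a quantity conditioned only on the source, whose law is fixed.

\begin{lemma}\label{rates}
For every $P\in\cS$,
\[
r(P)=\lim_{n\to\infty}\tfrac1nI(X_1^n;Y_1^n)\le I(X_0;Y|X^{-1}).
\]
\end{lemma}

The second lemma shows that access to the infinite past gives no advantage.

\begin{lemma}\label{converse}
If $P\in\cS$ has finite rate and distortion, then $R(d(P)+\epsilon)\le r(P)$ for every $\epsilon>0$.
\end{lemma}

The third lemma extracts a stationary limit. It is stated with conditional information because Section~\ref{secopt} needs this stronger form.

\begin{lemma}\label{compact}
Let $n_j\to\infty$, and suppose that kernels $Q_j\in\cK_{n_j}$ satisfy
\[
\frac1{n_j}I(X_1^{n_j};Y_1^{n_j}|X^0)\to r_0<\infty,\qquad \frac1{n_j}\sum_{t=1}^{n_j}\E\rho(X_t,Y_t)\to d_0<\infty.
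\]
Then some $P\in\cS$ has $r(P)\le r_0$ and $d(P)\le d_0$.
\end{lemma}

\begin{proof}[Proofs of Lemmas~\ref{rates}--\ref{compact}]
See the Appendix.
\end{proof}

\begin{theorem}[Existence]\label{exist}
For every $D>D_{\min}$,
\begin{equation}\label{minS}
R(D)=\min\{r(P):P\in\cS,\ d(P)\le D\}.
\end{equation}
\end{theorem}

\begin{proof}
If $d(P)\le D$, Lemma~\ref{converse} and the continuity of $R$ give $r(P)\ge R(D)$. Conversely, take one-sided kernels with distortion at most $nD$ and information at most $R_n(D)+1$. By \eqref{cond}, a subsequence satisfies the hypotheses of Lemma~\ref{compact} with $r_0\le R(D)$ and $d_0\le D$.
\end{proof}

\begin{remark}
Condition (A1) cannot be dropped. Take squared error and a nonzero Gaussian source whose spectral density vanishes on an interval. Then $X_0$ is a function of $X^{-1}$, so $Y=X$ has $r=d=0$. But $R(D)$ is at least the classical RDF, which is positive for small $D>0$.
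\end{remark}

\section{Necessary and Sufficient Conditions of Optimality}\label{secopt}

Fix $D>D_{\min}$ with $R(D)>0$, and let $s$ be a subgradient of $R$ at $D$. Since $R(\rho_*)=0$, we have $s<0$. Put
\[
\lambda\triangleq R(D)-sD=\min_{D'}\{R(D')-sD'\}.
\]
By Lemma~\ref{converse}, $r(P)-s\,d(P)\ge\lambda$ for all $P\in\cS$. Call $P$ \emph{$s$-optimal} if equality holds. The minimizers in \eqref{minS} are exactly the $s$-optimal laws with $d(P)=D$.

\subsection{The Value of Knowing the Past}

For $Q\in\cK_n$, define
\[
j_Q(x^0)\triangleq I(X_1^n;Y_1^n|X^0=x^0)-s\,\E\Big[\sum_{t=1}^n\rho(X_t,Y_t)\Big|X^0=x^0\Big],
\]
where the source is continued from $x^0$ by $\mu(dx|\cdot)$. Let $J_n$ be the essential infimum of the family $\{j_Q:Q\in\cK_n\}$, with $J_0=0$, and set
\[
\Delta_n\triangleq n\lambda-\E J_n(X^0),\qquad \Delta\triangleq\sup_n\Delta_n.
\]
Thus $\Delta_n$ measures what is saved over $n$ steps if the past of the source is revealed to the decoder for free.

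\begin{lemma}\label{value}
\begin{enumerate}
\item[(a)] $\E J_n(X^0)=\inf_{Q\in\cK_n}\E j_Q(X^0)$, and $\Delta_n=o(n)$.
\item[(b)] $J_{n+1}(X^0)\ge\E[J_n(X^1)|X^0]$ a.s.
\item[(c)] If $Q^u\in\cK_n$ depends measurably on a parameter $u$ in a Polish space, then $J_n(X^0)\le j_{Q^U}(X^0)$ a.s.\ for every random $U$ defined jointly with $X^0$.
\item[(d)] If $X$ is Markov of order $\kappa\ge1$, then $J_n$ is a function of $X_{1-\kappa}^0$, and
\[
\Delta\le I(X_1^\kappa;X^0)+|s|(\kappa-1)\rho_*<\infty.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
See the Appendix.
\end{proof}

\subsection{The Optimal Kernel}

For $P\in\cS$, fix Borel versions $q(dy|x^0,y^{-1})$ and $\nu(dy|y^{-1})$ of the law of $Y_0$ given $(X^0,Y^{-1})$ and given $Y^{-1}$. For a Borel function $g(x^0,y^0)$ with values in $[0,\infty]$, define
\begin{align}
(\opV g)(x^0,y^{-1})&\triangleq-\log\int e^{s\rho(x_0,y)-g(x^0,y^{-1}y)}\,\nu(dy|y^{-1}),\nonumber\\
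q_g(dy|x^0,y^{-1})&\triangleq\frac{e^{s\rho(x_0,y)-g(x^0,y^{-1}y)}\,\nu(dy|y^{-1})}{\int e^{s\rho(x_0,y')-g(x^0,y^{-1}y')}\,\nu(dy'|y^{-1})},\label{qg}\\
(\opB g)(x^0,y^0)&\triangleq\int(\opV g)(x^0x,y^0)\,\mu(dx|x^0).\nonumber
\end{align}
The kernel $q_g$ is defined where $\opV g<\infty$. Let $g_0=0$ and $g_{n+1}=\opB g_n$. This is the backward recursion of \cite{SCCL,SSM}, run with the stationary kernel $\nu$. Formula \eqref{old} is the assertion $q=q_{g_0}$.

At fixed $(x^0,y^{-1})$, the Gibbs variational identity states that
\begin{equation}\label{gibbs}
\KL(q'\|\nu)+\int(g-s\rho)\,dq'=\opV g+\KL(q'\|q_g)
\end{equation}
for every probability measure $q'$ that makes the left side finite. If $\opV g<\infty$, then $q'=q_g$ is such a measure.

Nonanticipation gives $\E[(\opV g)(X^1,Y^0)|X^0,Y^0]=(\opB g)(X^0,Y^0)$. Taking $q'=q$ in \eqref{gibbs} and using stationarity, we obtain
\begin{equation}\label{step}
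r(P)-s\,d(P)+\E g(X^0,Y^0)=\E(\opB g)(X^0,Y^0)+\E\,\KL(q\|q_g)
\end{equation}
whenever the left side is finite.

\begin{theorem}[General stationary sources]\label{limit}
If $P$ is $s$-optimal, then $g_N(X^0,Y^0)\ge J_N(X^0)$ a.s., and
\begin{equation}\label{budget}
\sum_{n=0}^{N-1}\E\,\KL(q\|q_{g_n})+\E\big[g_N(X^0,Y^0)-J_N(X^0)\big]=\Delta_N=o(N).
\end{equation}
Hence $\E\,\KL(q\|q_{g_n})\to0$ along a set of integers of density one, and along all integers if $\Delta<\infty$.
\end{theorem}

\begin{proof}
By induction, \eqref{step} applies to each $g_n$. Summing over $n<N$ gives
\[
N\lambda=\E g_N(X^0,Y^0)+\sum_{n<N}\E\,\KL(q\|q_{g_n}),
\]
which is \eqref{budget}.

For a reconstruction past $u$, let $Q^u\in\cK_N$ draw $Y_t$ from $q_{g_{N-t}}(\cdot|x^t,uy_1^{t-1})$, and output $y_*$ where this kernel is undefined. Suppose $g_N(x^0,u)<\infty$. Apply \eqref{gibbs} with $q'=q_{g_{N-t}}$ for $t=1,\dots,N$, and use the chain rule. This gives
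\[
g_N(x^0,u)=\KL\big(P_{X_1^NY_1^N}\,\big\|\,P_{X_1^N}\times\nu^u\big)-s\,\E\sum_{t=1}^N\rho(X_t,Y_t)\ \ge\ j_{Q^u}(x^0),
\]
where the laws are those generated by $Q^u$ from $x^0$, and $\nu^u=\otimes_{t=1}^N\nu(dy_t|uy_1^{t-1})$. By Lemma~\ref{value}(c),
\begin{equation}\label{above}
g_N(X^0,U)\ge J_N(X^0)\quad\text{a.s., for every random past }U.
\end{equation}
Taking $U=Y^0$ shows that every term on the left of \eqref{budget} is nonnegative. Lemma~\ref{value}(a) completes the proof.
\end{proof}

\begin{remark}
The case $N=1$ bounds the error in \eqref{old}. Since $I(X_1;Y_1)\le I(X_1;X^0)+I(X_1;Y_1|X^0)$, we have $\E\,\KL(q\|q_{g_0})\le\Delta_1\le I(X_0;X^{-1})$. In particular, \eqref{old} is exact for memoryless sources.
\end{remark}

The next theorem passes to the limit in the recursion itself. It is a stationary, nonanticipative counterpart of Csisz\'ar's characterization of classical optimal kernels \cite{Cs}. The use of nonnegative relative values and Fatou's lemma follows the pattern of average-cost control theory \cite{Schal}.

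\begin{theorem}[Exact form of the optimal kernel]\label{main}
Suppose $\Delta<\infty$. There is a Borel function $\ell(x^0)\ge0$, depending only on $\mu$, $\rho$ and $s$, such that
\[
R(D)=sD+\E\ell(X^0)
\]
and the following holds. A law $P\in\cS$ is $s$-optimal if and only if there is a Borel function $g$ with values in $[0,\infty]$ and $\E g(X^0,Y^0)<\infty$ for which, $P$-a.s.,
\begin{equation}\label{eqs}
q(\cdot|X^0,Y^{-1})=q_g(\cdot|X^0,Y^{-1}),\qquad (\opB g)(X^0,Y^0)=g(X^0,Y^0)+\ell(X^0).
\end{equation}
One can take $\E g(X^0,Y^0)\le\Delta$. If $X$ is Markov of order $\kappa$, then $\Delta<\infty$, and $q$, $g$ and $\ell$ can be taken to depend on $x^0$ only through $x_{1-\kappa}^0$.
\end{theorem}

\begin{proof}
We use Koml\'os's theorem \cite{Ko}: a sequence bounded in $L^1$ has a subsequence such that the arithmetic means of every further subsequence converge a.s.\ to one and the same integrable limit. A bar denotes an average, as in $\bar\ell_N=N^{-1}\sum_{n<N}\ell_n$.

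\emph{Step 1: the function $\ell$.} Put $\ell_n=J_{n+1}(X^0)-\E[J_n(X^1)|X^0]$. It is nonnegative by Lemma~\ref{value}(b), and $\E\bar\ell_N=\E J_N/N\to\lambda$. Fix a Koml\'os subsequence of $(\bar\ell_N)$, with limit $\ell(X^0)$. By Fatou's lemma, $\E\ell\le\lambda$. No reconstruction has been used so far.

\emph{Step 2: approximate equations.} Let $P$ be $s$-optimal; such a law exists by Theorem~\ref{exist}. Define
\begin{align*}
c&=\log\frac{dq}{d\nu}(Y_0|X^0,Y^{-1})-s\rho(X_0,Y_0),\\
G_n&=g_n(X^0,Y^0)-J_n(X^0),\qquad V_n=(\opV g_n)(X^0,Y^{-1})-J_n(X^0).
\end{align*}
Then $c$ is integrable and $\E c=\lambda$. By Theorem~\ref{limit}, $G_n\ge0$ and $\E G_n\le\Delta$.

Apply \eqref{above} to $U=Y^{-1}Y'$, where $Y'$ is drawn from $\nu(\cdot|Y^{-1})$ independently of $X^0$ given $Y^{-1}$. It shows that, a.s., $g_n(X^0,Y^{-1}y)\ge J_n(X^0)$ for $\nu$-almost every $y$. Since $s\rho\le0$, it follows that $V_n\ge0$.

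By \eqref{qg}, $c+G_n-V_n=\log(dq/dq_{g_n})$ a.s. The mean of this variable is $\epsilon_n=\E\,\KL(q\|q_{g_n})$. Because $\log t\le t-1$, the mean of its negative part is at most the mean total variation distance between $q$ and $q_{g_n}$. Pinsker's inequality therefore gives
\[
\E|c+G_n-V_n|\le\epsilon_n+\sqrt{2\epsilon_n},
\]
which tends to zero by \eqref{budget}.

Let a superscript $+$ denote the shift by one time step. The recursion for $g_n$ gives $\E[V_n^+|X^0,Y^0]=G_{n+1}+\ell_n$. Averaging and using $G_0=0$, we obtain
\begin{equation}\label{approx}
c+\bar G_N-\bar V_N\to0,\qquad \E[\bar V_N^+|X^0,Y^0]-\bar G_N-\bar\ell_N=\frac{G_N}{N}\to0\qquad\text{in }L^1.
\end{equation}

\emph{Step 3: the limit.} Thin the subsequence of Step 1 so that it is a Koml\'os subsequence of $(\bar G_N)$ and both limits in \eqref{approx} hold a.s. Along it, the arithmetic means of $\bar G_N$, $\bar\ell_N$ and $\bar V_N$ converge a.s.\ to $G$, $\ell$ and $V=c+G$. Here $G\ge0$ is a function of $(X^0,Y^0)$ with $\E G\le\Delta$, and $V\ge0$ is a function of $(X^0,Y^{-1})$. The conditional Fatou lemma gives
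\begin{equation}\label{fatou}
\E[V^+|X^0,Y^0]\le G+\ell.
\end{equation}
Taking expectations,
\[
\lambda+\E G=\E V\le\E G+\E\ell\le\E G+\lambda.
\]
So $\E\ell=\lambda$, and equality holds a.s.\ in \eqref{fatou}.

The identity $V=c+G$ says that $dq/d\nu=e^{V+s\rho-G}$ outside a $P$-null Borel set. Let $g$ be a Borel version of $G$, redefined as $+\infty$ on that set. For almost every $(x^0,y^{-1})$, the section of the set has $q$-measure zero, so $dq/d\nu=0$ on it $\nu$-a.e. Thus $dq/d\nu=e^{V+s\rho-g}$ holds $\nu$-a.e. Integrating gives $V=\opV g$ and $q=q_g$. Equality in \eqref{fatou} is then the second equation in \eqref{eqs}.

\emph{Step 4: sufficiency.} Suppose \eqref{eqs} holds. Then $\E\opV g=\E g+\E\ell<\infty$. Taking $q'=q=q_g$ in \eqref{gibbs} and integrating gives $r(P)-s\,d(P)=\E\ell=\lambda$.

\emph{Step 5: Markov sources.} Choose $\mu(dx|x^0)$ to depend only on $x_{1-\kappa}^0$. Then $g_n$ and $q_{g_n}$ have the same property by induction, and $q$ has it by Theorem~\ref{limit}. So does $J_n$, by Lemma~\ref{value}(d). All objects in Steps 1--3 can therefore be chosen with this property.
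\end{proof}

The sufficiency part uses the particular function $\ell$. For a kernel of full support, no prior knowledge of $\ell$ is needed.

\begin{proposition}\label{verify}
Let $\cY$ be finite and $\rho<\infty$. Suppose $P\in\cS$ has $\nu(y|Y^{-1})>0$ a.s.\ for every $y$, and satisfies \eqref{eqs} with a bounded $g\ge0$ and some integrable function $\ell'(X^0)$ in place of $\ell$. Then $P$ is $s$-optimal.
\end{proposition}

\begin{proof}
As in Step 4, $r(P)-s\,d(P)=\E\ell'$. Let $\tilde Y_1^n$ be generated by a one-sided kernel of finite distortion, independently of $Y$ given $X$, and put $H^t=Y^0\tilde Y_1^t$. Since $q_g(y|\cdot)>0$ for every $y$, the law of $(X,H^n)$ is absolutely continuous with respect to that of $(X,Y^n)$. So \eqref{eqs} also holds along $H$.

For each word $y_1^n$, the ratio $\Lambda(y_1^n)=P(y_1^n|X,Y^0)/P(y_1^n|Y^0)$ has conditional mean one given $Y^0$. The variational formula for relative entropy gives
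\begin{align*}
I(X_1^n;\tilde Y_1^n)&\ge I(X;\tilde Y_1^n|Y^0)\ge\E\log\Lambda(\tilde Y_1^n)\\
&=\sum_{t=1}^n\E\big[(\opV g)(X^t,H^{t-1})+s\rho(X_t,\tilde Y_t)-g(X^t,H^t)\big].
\end{align*}
By nonanticipation and \eqref{eqs}, $\E(\opV g)(X^t,H^{t-1})=\E g(X^{t-1},H^{t-1})+\E\ell'$. The sum telescopes, so $R_n(D)-snD\ge n\E\ell'-\sup g$. Hence $\lambda\ge\E\ell'$.
\end{proof}

\section{Realization for Markov Sources}\label{secreal}

In this section the source is first-order Markov, so (A1) reads $I(X_0;X_1)<\infty$. The optimal filter can then be realized by a sensor whose current output summarizes all earlier ones.

\begin{definition}
Let $C(du|x)$ be a channel from $\cX$ to a Polish space $\mathcal U$, and let $U\sim C(\cdot|X_0)$ with $U\mk X_0\mk X_1$. The channel is \emph{sustainable} if there is a kernel $M$ on $\mathcal U$ such that, for almost every $x$,
\[
P_{U|X_1}(du|x)=\int C(du'|x)\,M(du|u').
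\]
\end{definition}

In words, the old observation is a degraded version of the new one. This plays the role of the covariance constraint in the Gaussian program of \cite{TKPM}, and of the absorbing sets of beliefs in Markovian persuasion \cite{LS}.

\begin{theorem}[Single-letter formula]\label{single}
For $D>D_{\min}$,
\begin{equation}\label{sl}
R(D)=\min I(X_0;U|X_1),
\end{equation}
where the minimum is over sustainable channels and Borel maps $f:\mathcal U\to\cY$ with $\E\rho(X_0,f(U))\le D$. Moreover,
\[
0\le R_n(D)-nR(D)\le I(X_0;X_1)\quad\text{for all }n.
\]
Every feasible pair $(C,f)$ is realized by a time-invariant recursion $U_t\sim K(\cdot|U_{t-1},X_t)$, $Y_t=f(U_t)$, whose filter satisfies $P_{X_t|U_0^t}=P_{X_t|U_t}$.
\end{theorem}

\begin{proof}
Let $P$ attain \eqref{minS}, and take $U=Y^0$ and $f(U)=Y_0$. Nonanticipation and the Markov property give $U\mk X_0\mk X_1$. The channel from $X_1$ to $Y^1$ equals the channel from $X_0$ to $Y^0$, and $Y^0$ is obtained from $Y^1$ by deleting a symbol. So the channel is sustainable. Since $I(X_1;U)\le I(X_0;X_1)<\infty$,
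\begin{equation}\label{slconv}
I(X_0;U|X_1)=I(X_0;U)-I(X_1;U)=I(X_0;Y_0|Y^{-1})\le r(P)=R(D).
\end{equation}

Conversely, let $(C,f)$ be feasible. Consider the law $P_{X_0}(dx)\,C(du'|x)\,M(du|u')$. By sustainability, its $(x,u)$-marginal is the law of $(X_1,U)$. Let $K(du'|u,x)$ be the corresponding conditional law of $u'$. Draw $U_0\sim C(\cdot|X_0)$, and then run the recursion.

By induction, $(X_t,U_t,U_{t-1})$ has the law just considered for every $t\ge1$. In particular $U_{t-1}\mk U_t\mk X_t$, and the filter identity follows by induction from Bayes' rule. Also,
\[
I(X_1^n;U_t|U_0^{t-1})\le I(X_t;U_t|U_{t-1})=I(X_t;U_t)-I(X_t;U_{t-1})=I(X_0;U|X_1).
\]
Since $(X_0^t,U_0^t)\mk X_t\mk X_{t+1}^n$, the law of $Y_1^n$ given $X_1^n$ is one-sided. Hence
\[
R_n(D)\le I(X_1^n;U_0^n)\le I(X_0;X_1)+nI(X_0;U|X_1).
\]
Together with \eqref{slconv} and $nR(D)\le R_n(D)$, this proves the theorem.
\end{proof}

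No bound on the size of $\mathcal U$ is claimed in general. However, since $I(X_0;U|X_1)\ge I(X_0;f(U)|X_1)$, we always have
\[
R(D)\ge R_c(D)\triangleq\inf\{I(X_0;Y_0|X_1):Y_0\mk X_0\mk X_1,\ \E\rho(X_0,Y_0)\le D\}.
\]
The right side is Steinberg's common reconstruction function \cite{St}, with the next source symbol as side information. For finite alphabets it is a finite-dimensional convex program.

\begin{corollary}\label{cr}
Let $\pi$ be the law of $X_0$, and let $D>D_{\min}$. Then $R(D)=R_c(D)$ in each of the following cases.
\begin{enumerate}
\item[(a)] The transition kernel is $\theta\delta_x+(1-\theta)\pi$ with $0\le\theta\le1$.
\item[(b)] The alphabet $\cX=\cY$ is finite with at least two letters, all transition probabilities are positive, $\rho$ is the Hamming distortion, and $D\le\pi_*b_*/2$. Here $\pi_*=\min_x\pi(x)$ and $b_*=\min_{x,x'}P(X_0=x|X_1=x')$.
\end{enumerate}
\end{corollary}

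\begin{proof}
It suffices to show that every channel $C$ feasible for $R_c(D)$ is sustainable. In case (a), let $M$ keep its input with probability $\theta$ and otherwise resample it from $P_U$.

In case (b), regard $C$ as a matrix, and let $A(x',x)=P(X_0=x|X_1=x')$. Then
\[
\delta\triangleq\max_x\,(1-C(x,x))\le D/\pi_*\le b_*/2\le1/4.
\]
So $C$ is diagonally dominant, and $M=C^{-1}AC$ is defined and has unit row sums. It remains to show that $M\ge0$.

Let $m$ be a column of $M$, and put $\omega=\max m-\min m$. The vector $z=Cm$ is a column of $AC$, so $b_*(1-\delta)\le z\le1$. Also $|z(x)-m(x)|\le\delta\omega$ for all $x$. Therefore $\omega\le(1-\min z)/(1-2\delta)$, and
\[
\min m\ge\min z-\delta\omega\ge\frac{(1-\delta)\min z-\delta}{1-2\delta}\ge\frac{b_*(1-\delta)^2-\delta}{1-2\delta}\ge0.\qedhere
\]
\end{proof}

The kernels in (a) are the homotheties of \cite{LS}. Part (b) is a nonanticipative analogue of Gray's low-distortion theorem for the classical RDF \cite{Gray71}.

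\section{Example: Binary Markov Sources}\label{secexample}

Let $\cX=\cY=\{0,1\}$ with Hamming distortion. Suppose that $P(X_1=1|X_0=0)=a$ and $P(X_1=0|X_0=1)=b$, where $0<a,b<1$. Put
\[
p=\frac a{a+b},\qquad \theta=1-a-b,\qquad Tu=p+\theta(u-p),\qquad \varphi(u)=h(Tu)-h(u).
\]
Thus $T$ maps a filter value to the one-step prediction. The law of total variance gives $Tu(1-Tu)>\theta^2u(1-u)$, so
\[
\varphi''(u)=\frac1{u(1-u)}-\frac{\theta^2}{Tu(1-Tu)}>0.
\]

For $0\le u<p<v\le1$, put $w=(p-u)/(v-u)$ and
\[
m_{u,v}=\begin{cases}
(1-w)\delta_u+w\delta_v,&u\le Tv\text{ and }Tu\le v,\\
w\delta_{Tv}+(1-2w)\delta_{u'}+w\delta_v,&Tv<u,\\
(1-w)\delta_u+(2w-1)\delta_{v'}+(1-w)\delta_{Tu},&Tu>v.
\end{cases}
\]
The points $u'$ and $v'$ are determined by requiring $m_{u,v}$ to have mean $p$. The three cases are exclusive, and only the first occurs if $\theta\ge0$.

\begin{theorem}\label{binary}
For $0<D<\min(p,1-p)$,
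\begin{equation}\label{bin}
R(D)=\min\Big\{\int\varphi\,dm_{u,v}:\ 0\le u<p<v\le1,\ (1-w)u+w(1-v)\le D\Big\}.
\end{equation}
In particular, an optimal filter with at most three states exists.
\end{theorem}

\begin{proof}
For a channel from $X_0$ to $U$, let $\xi=P(X_0=1|U)$. Then $\E\xi=p$ and $I(X_0;U|X_1)=\E\varphi(\xi)$. If the channel is sustainable, there is a coupling
\begin{equation}\label{mart}
(\xi,\xi')\quad\text{with}\quad\xi'\sim\xi\quad\text{and}\quad\E[\xi'|\xi]=T\xi,
\end{equation}
given by two successive filter values in Theorem~\ref{single}. Conversely, a law with mean $p$ that admits such a coupling defines a sustainable channel: take $U=\xi$, and let $M$ be the law of $\xi$ given $\xi'$.

By the symmetry $0\leftrightarrow1$, it is enough to treat the first two cases in the definition of $m_{u,v}$. In the second case $\theta<0$, and $Tv<u$ is equivalent to $w/(1-w)<|\theta|$. So $w<1/2$. The formulas
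\[
u'=\frac{(1-w)u-wTv}{1-2w}=p-\frac{w(1-|\theta|)(v-p)}{1-2w}
\]
then show that
\[
Tv<u<u'<p<Tu'<T(Tv)<v.
\]

\emph{Achievability.} In the first case, $Tu$ and $Tv$ lie in $[u,v]$, and each is split into the two endpoints with its mean preserved. In the second case, $v$ is followed by $Tv$, while $T(Tv)$ and $Tu'$ are split into $u'$ and $v$. In both cases the new law is again $m_{u,v}$, because the masses of two given atoms are determined by their total mass and mean. So \eqref{mart} holds. Output $1$ exactly at the atom $v$. The distortion is $(1-w)u+w(1-v)$, and the rate is $\int\varphi\,dm_{u,v}$.

\emph{Converse.} Let $(U,f)$ attain \eqref{sl}, and put $Y=f(U)$. Define
\[
w=P(Y=1),\qquad u=\E[\xi|Y=0],\qquad v=\E[\xi|Y=1].
\]
The distortion equals $(1-w)u+w(1-v)$. Since it is less than $\min(p,1-p)$, we have $0<w<1$ and $u<p<v$. In the first case, Jensen's inequality gives $\E\varphi(\xi)\ge\int\varphi\,dm_{u,v}$.

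In the second case, \eqref{mart} gives $\E(k-\xi)^+\ge\E(k-T\xi)^+\ge w(k-Tv)$ for every real $k$. Hence
\[
\E(k-\xi)^+\ge\max\{0,\ w(k-Tv),\ (1-w)(k-u),\ k-p\}.
\]
The function $k\mapsto\int(k-z)^+m_{u,v}(dz)$ equals these four expressions on the four successive intervals cut out by $Tv$, $u'$ and $v$. The two laws have the same mean, so the law of $\xi$ dominates $m_{u,v}$ in the convex order. Again $\E\varphi(\xi)\ge\int\varphi\,dm_{u,v}$.
\end{proof}

If $a=b$, Jensen's inequality shows that $u=D$, $v=1-D$ is optimal. This recovers the value $h(TD)-h(D)$ given in \cite{SKC}. In the three-state cases, one of the two output symbols is always followed by a step that conveys no information. Related alternations of waiting and splitting occur in continuous-time models of information acquisition \cite{Ba}.

Finally, we show that the correction $g$ in \eqref{qg} cannot be omitted.

\begin{proposition}\label{counter}
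Let $a\ne b$, $a+b<1$ and $0<D<\min(p,1-p)$. Then no minimizer in \eqref{minS} satisfies \eqref{old}, for any value of the exponent.
\end{proposition}

\begin{proof}
Let $P$ be a minimizer, put $\xi_t=P(X_t=1|Y^t)$, and define $u,v,w$ from $(\xi_0,Y_0)$ as above. By \eqref{slconv} and Theorem~\ref{binary},
\[
R(D)\ge\E\varphi(\xi_0)\ge(1-w)\varphi(u)+w\varphi(v)\ge R(D).
\]
By strict convexity, $\xi_0=u$ when $Y_0=0$ and $\xi_0=v$ when $Y_0=1$. Also $R(D)>\varphi(p)=0$, so $P$ is $s$-optimal for some $s<0$. Since $0<\theta<1$, we have $u<T\xi_{-1}<v$. Hence both outputs have positive conditional probability given $Y^{-1}$.

Suppose \eqref{old} holds with exponent $s'$. Bayes' rule then gives $0<u,v<1$ and
\[
\frac{1-u}{1-v}=e^{-s'}=\frac vu.
\]
Therefore $v=1-u$.

Every pair $(u,v)$ is achievable, so the pair obtained from $P$ minimizes
\[
(1-w)[\varphi(u)-su]+w[\varphi(v)-s(1-v)].
\]
Setting both partial derivatives to zero and using $v=1-u$ gives
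\[
\varphi'(u)-s=\varphi'(v)+s=\frac{\varphi(v)-\varphi(u)}{v-u}.
\]
Add the two equations, and use $h(u)=h(v)$ and $h'(u)+h'(v)=0$. With $m=T(1/2)$ and $z_0=\theta(v-u)/2>0$, the result is
\[
F(z_0)=\frac1{z_0}\int_0^{z_0}F(z)\,dz,\qquad F(z)\triangleq h'(m+z)+h'(m-z)=\log\frac{(1-m)^2-z^2}{m^2-z^2}.
\]
But $m=(1+a-b)/2\ne1/2$, so $F$ is strictly monotone on $[0,z_0]$. This is a contradiction.
\end{proof}

\section{Conclusion}

Under (A1) and (A2), the infinite-horizon nonanticipative RDF is attained by a stationary reconstruction, and its kernel is the limit of a recursion that begins with \eqref{old}. When $\Delta<\infty$, and in particular for Markov sources of finite order, the optimal kernels are characterized exactly by \eqref{eqs}. Whether such an equation holds for every source satisfying (A1) is not settled here; for those sources Theorem~\ref{limit} gives the limiting form.

\appendix

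\subsection{Proof of Lemma~\ref{rates}}

By the chain rule and (A1),
\[
I(X_1^n;X^0)=\sum_{t=1}^n\big[I(X_0;X^{-1})-I(X_0;X_{1-t}^{-1})\big]=o(n).
\]
Since $Y^0\mk X^0\mk X$,
\begin{equation}\label{upper}
I(X_1^n;Y_1^n)\le I(X_1^n;Y^0)+\sum_{t=1}^nI(X;Y_t|Y^{t-1})\le I(X_1^n;X^0)+nr(P).
\end{equation}
Also,
\[
I(X_1^n;Y_1^n)\le I(X_1^n;X^0)+I(X_1^n;Y|X^0)=I(X_1^n;X^0)+nI(X_0;Y|X^{-1}).
\]
It remains to prove that $r(P)\le\liminf n^{-1}I(X_1^n;Y_1^n)$.

If $Z$ is finite-valued and jointly stationary with $X$, then
\begin{equation}\label{finite}
\lim\tfrac1nI(X_1^n;Z_1^n)=\lim\tfrac1nI(X;Z_1^n)=I(X;Z_0|Z^{-1}).
\end{equation}
Indeed, $H(Z_1^n|X_1^n)=\sum_{t=1}^nH(Z_0|Z_{1-t}^{-1},X_{1-t}^{n-t})$. By martingale convergence, the summand tends to $H(Z_0|Z^{-1},X)$ as $t$ and $n-t$ tend to infinity. The entropies $H(Z_1^n|X)$ and $H(Z_1^n)$ are handled in the same way.

Let $\gamma_k$ be increasingly fine finite quantizers generating the Borel sets of $\cY$, and put $Z_{k,t}=\gamma_k(Y_t)$. For fixed $j$, martingale convergence and \eqref{finite} give
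\begin{align*}
I(X;Z_{j,0}|Y^{-1})&=\lim_kI(X;Z_{j,0}|Z_k^{-1})\le\liminf_kI(X;Z_{k,0}|Z_k^{-1})\\
&\le\liminf_n\tfrac1nI(X_1^n;Y_1^n).
\end{align*}
As $j\to\infty$, the left side increases to $r(P)$.\qed

\subsection{Proof of Lemma~\ref{converse}}

Write $r=r(P)$ and $d=d(P)$, and fix $\epsilon>0$. We first make the reconstruction finite-valued, and then make it one-sided.

By \eqref{upper}, $I(X_0;Y_0)<\infty$, so $P_{X_0Y_0}\ll P_{X_0}\times P_{Y_0}$. The functions $\arctan\rho(\cdot,y)$, $y\in\cY$, lie in the separable space $L^1(P_{X_0})$. Choose $y_1,y_2,\dots$ whose functions are dense among them. Let $\gamma_k(y)$ be the first of $y_1,\dots,y_k$ whose function is nearest to that of $y$. Then $\arctan\rho(x,\gamma_k(y))\to\arctan\rho(x,y)$ in $L^1(P_{X_0}\times P_{Y_0})$. Hence $\rho(X_0,\gamma_k(Y_0))\to\rho(X_0,Y_0)$ in $P$-probability.

Let $F_t$ be the indicator of the event
\[
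\rho(X_t,\gamma_k(Y_t))>\min\{\rho(X_t,Y_t)+\epsilon,\ L\}.
\]
Choose $k$ and $L$ so large that $H(F_0)\le\epsilon$ and $\E[F_0\rho(X_0,y_*)]\le\epsilon$. Put $Z_t=y_*$ if $F_t=1$, and $Z_t=\gamma_k(Y_t)$ otherwise. The law of $(X,Z)$ is in $\cS$, and
\[
\E\rho(X_0,Z_0)\le d+2\epsilon,\qquad I(X_1^n;Z_1^n)\le I(X_1^n;Y_1^n)+n\epsilon.
\]
By Lemma~\ref{rates} and \eqref{finite}, we can fix $n$ with $I(X;Z_1^n)\le n(r+2\epsilon)$.

Write the law of $Z_1^n$ given $X$ as $\prod_{t=1}^np_t(z_t|z_1^{t-1},X^t)$. Choose versions that vanish when $z_t\ne y_*$ and $\rho(X_t,z_t)>L$. For each fixed word, replace $p_t$ by its conditional expectation given $X_{-m}^t$. This defines a kernel in $\cK_n$ that reads only $X_{-m}^n$. Its probabilities converge a.s.\ to the original ones as $m\to\infty$.

The output alphabet is finite, and the distortion at time $t$ is at most $L+\rho(X_t,y_*)$. By dominated convergence, for some $m$ the new kernel has information at most $n(r+3\epsilon)$ and total distortion at most $n(d+3\epsilon)$.

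Now output $y_*$ for $m+1$ steps. Then apply shifts of this kernel to successive blocks of length $n$, independently given $X$. The resulting kernel is one-sided. By conditional independence, its information is at most the sum of the block informations. Letting the number of blocks grow gives $R(d+4\epsilon)\le r+3\epsilon$. Since $\epsilon$ is arbitrary and $R$ is nonincreasing, the lemma follows.\qed

\subsection{Proof of Lemma~\ref{compact}}

Extend the output of $Q_j$ by $y_*$ outside $\{1,\dots,n_j\}$. Let $P_j$ be the average of the shifts of the resulting law by $1,\dots,n_j$. Each $P_j$ has source marginal $\mu$ and is nonanticipative. Moreover, $\sup_j\E_{P_j}\rho(X_t,Y_t)\le C<\infty$ for all $t$, and $\E_{P_j}\rho(X_0,Y_0)\to d_0$.

\emph{Tightness.} Put $K_c(x)=\{y:\rho(x,y)\le c\}$. A Borel subset of a product of Polish spaces whose sections are compact defines a Borel map into the Polish space of compact sets \cite[Thm.~28.8]{Ke}. By Lusin's theorem, for each $\epsilon>0$ there is a compact set $A\subset\cX$ with $P(X_0\notin A)\le\epsilon$ on which all the maps $K_c$, $c$ rational, are continuous.

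The set $\bigcup_{x\in A}K_c(x)$ is then compact, and $Y_t$ lies outside it with $P_j$-probability at most $\epsilon+C/c$. So $(P_j)$ is tight. Pass to a subsequence converging weakly to $P$. The limit is shift-invariant, because $P_j$ differs from its shift by at most $2/n_j$ in total variation.

\emph{Distortion.} The continuity of the maps $K_c$ makes $\rho$ lower semicontinuous on $A\times\cY$. Hence the function equal to $\min(\rho,L)$ on $A\times\cY$ and to $L$ elsewhere is lower semicontinuous. It follows that $\E_P\min(\rho,L)\le d_0+L\epsilon$. Letting $\epsilon\to0$ and then $L\to\infty$ gives $d(P)\le d_0$.

\emph{Nonanticipation.} As in causal transport \cite{BBLZ}, this constraint is linear. It says that
\[
\E\big[(f(X)-\E[f(X)|X^t])\,\phi(Y^t)\big]=0
\]
for all bounded Borel $f$ and bounded continuous $\phi$. The first factor is a fixed function of $X$, which can be approximated in $L^1(\mu)$ by bounded continuous functions. So the identity passes to the limit, and $P\in\cS$.

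\emph{Rate.} On laws with source marginal $\mu$, the functional
\[
I(X_0;X^{-1},Y)=\KL\big(P_{X_0,X^{-1},Y}\,\big\|\,P_{X_0}\times P_{X^{-1},Y}\big)
\]
is convex and weakly lower semicontinuous. By convexity, its value at $P_j$ is at most
\[
\frac1{n_j}\sum_{t=1}^{n_j}I(X_t;X^{t-1},Y_1^{n_j})=I(X_0;X^{-1})+\frac1{n_j}I(X_1^{n_j};Y_1^{n_j}|X^0).
\]
Pass to the limit and subtract the finite number $I(X_0;X^{-1})$. This gives $I(X_0;Y|X^{-1})\le r_0$ under $P$, and Lemma~\ref{rates} gives $r(P)\le r_0$.\qed

\subsection{Proof of Lemma~\ref{value}}

(a) The class $\cK_n$ is closed under choosing between two kernels according to a Borel function of $x^0$. So the family $\{j_Q\}$ is closed under pairwise minima, and some sequence in it decreases a.s.\ to $J_n$. The constant output $y_*$ gives an integrable member, so the first claim follows by monotone convergence.

By \eqref{cond}, $\E J_n\le R_n(D)-snD$, and hence $\limsup\E J_n/n\le\lambda$. For the reverse bound, take kernels with $\E j_Q\le\E J_n+1$. Their normalized information and distortion are bounded because $s<0$. Lemma~\ref{compact}, applied along a suitable subsequence, gives $P\in\cS$ with
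\[
\lambda\le r(P)-s\,d(P)\le\liminf\E J_n/n.
\]

(b) For $Q\in\cK_{n+1}$, the law of $Y_2^{n+1}$ given $X$ is the shift of some $Q'\in\cK_n$. We have $\rho\ge0$ and
\[
I(X_1^{n+1};Y_1^{n+1}|X^0=x^0)\ge I(X_2^{n+1};Y_2^{n+1}|X_1,X^0=x^0).
\]
Therefore $j_Q(X^0)\ge\E[j_{Q'}(X^1)|X^0]\ge\E[J_n(X^1)|X^0]$. Take the essential infimum over $Q$.

(c) Let $A$ be the event $j_{Q^U}(X^0)<J_n(X^0)$. Where $P(A|X^0=x^0)>0$, define $Q$ by mixing $Q^u$ over the law of $U$ given $X^0=x^0$ and $A$. Elsewhere let $Q$ output $y_*$. Then $Q\in\cK_n$. Mutual information is convex in the channel, so $j_Q<J_n$ a.s.\ on $\{P(A|X^0)>0\}$. This set must be null, and hence $P(A)=0$.

(d) Let $U$ be a conditionally independent copy of $X^0$ given $X_{1-\kappa}^0$. For $Q\in\cK_n$, let $Q^u$ run $Q$ with $u$ in place of $x^0$. By the Markov property, $j_{Q^U}(X^0)=j_Q(U)$. Part (c), applied along a sequence decreasing to $J_n$, gives $J_n(X^0)\le J_n(U)$ a.s. The two sides have the same law, so they are equal. Since they are conditionally independent given $X_{1-\kappa}^0$, $J_n$ is a function of $X_{1-\kappa}^0$.

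Finally, given $Q\in\cK_n$, replace $Y_t$ by $y_*$ for $t<\kappa$. For $t\ge\kappa$ we have $(X^t,Y_1^t)\mk X_{t-\kappa+1}^t\mk X_{t+1}^n$, so the law of the modified output given $X_1^n$ is one-sided. By Definition~\ref{defR}, its information minus $s$ times its total distortion is at least $n\lambda$. Its information is at most $I(X_1^n;X^0)+I(X_1^n;Y_1^n|X^0)$, and
\[
I(X_1^n;X^0)\le I(X_1^\kappa;X^0)\le\kappa I(X_0;X^{-1}).
\]
Thus $n\lambda\le\E j_Q+I(X_1^\kappa;X^0)+|s|(\kappa-1)\rho_*$. Take the infimum over $Q$.\qed

\end{document}
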